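\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Rf}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\sech}{sech}
\begin{document}

\begin{center}
{\large\bf On the Total Non-Integrability of the KdV Hierarchy\\[4pt]
with One Moving Self-consistent Source}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent The equations of the KdV hierarchy are considered with a single self-consistent source whose spectral parameter depends on time. It is proved that this system is exactly controllable: any two real Schwartz potentials are joined, in any prescribed time, by a smooth solution that is continuous in every Sobolev norm. Hence the system has no nonconstant integral of motion at all. The source is obtained from the Weyl functions of the two potentials. It sweeps the continuous spectrum twice to remove the radiation, and then drives the eigenvalues to zero. Two limitations are shown to be unavoidable. The spectral parameter has to come arbitrarily close to every energy at which the action variables differ, and in general the solution cannot remain a smooth curve in the Schwartz class. In particular, a source with a fixed spectral parameter, as in the KdV6 equation, conserves all the continuous action variables.
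\end{abstract}

\section{Introduction}

The KdV6 equation was found in \cite{KKSST} and interpreted in \cite{Kup} as a nonholonomic deformation of KdV. Its bi-Hamiltonian structure and its relation to self-consistent sources were established in \cite{KKVV,YZ}. It is the case $\Omega(z)=-4z$, $\lambda=0$ of the system
\begin{equation}\label{main}
u_t+\partial_x\Omega(\Lambda)u=w_x,\qquad B_\lambda w=0,\qquad
B_\lambda=-\tfrac14\partial_x^3+(u-\lambda)\partial_x+\tfrac12u_x .
\end{equation}
Here $\Omega$ is a real polynomial and $\Lambda=\partial_x^{-1}B_0$ is the recursion operator. The constraint says that $w$ is a ``squared solution'', that is, a linear combination of products of solutions of $-\psi_{xx}+u\psi=\lambda\psi$. At each instant the source is therefore specified by $\lambda$ and three coefficients.

Sources attached to eigenvalues were integrated by Mel'nikov \cite{M88}, who also described the creation and annihilation of solitons \cite{M90b}. Moving eigenvalues are treated, for instance, in \cite{HH}, and a general Darboux construction is given in \cite{CDM}. The continuous Darboux transformation of \cite{Ryb} changes the negative spectrum while keeping the reflection coefficient. The modulus of the reflection coefficient can be changed by sources that are integrals over the whole continuous spectrum \cite{M90a,LL}, and some of these lead to non-integrable equations for the scattering data \cite{M94}. Such a source, however, contains an arbitrary function of the spectral parameter at every instant. In the periodic case, equations with finitely many sources retain many spectral conservation laws \cite{GT}.

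Gerdjikov, Grahovski and Ivanov \cite{GGI} expanded the source in (\ref{main}) over the symplectic basis of squared solutions. They observed that its coefficients may depend arbitrarily on the scattering data, and concluded that the system is in general not completely integrable. In their examples the eigenvalue carrying the source moves in time. Their argument concerns one pair of action-angle variables, and all the other actions remain integrals of motion.

Here we determine how many integrals survive when $\lambda=\lambda(t)$ is free to move along the real axis. The answer is that none does. We prove that for any real Schwartz functions $u_0,u_1$ and any $T>0$ the system (\ref{main}) has a smooth solution with $u(0)=u_0$ and $u(T)=u_1$ (Theorem~\ref{thm}). Thus one source can give prescribed values to all the action and angle variables at once. We also identify the integrals that survive when the motion of $\lambda$ is restricted (Proposition~\ref{prop:cons}).

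In the language of control theory, Theorem~\ref{thm} is a global exact controllability result, in small time, with finitely many scalar controls. For comparison, on the circle KdV is exactly controllable in large time by a force that is an arbitrary function on a subinterval \cite{LRZ}, and approximately controllable by a finite-dimensional force \cite{Chen}. We know of no earlier controllability result for self-consistent sources.

The construction uses two classical ways of changing a Herglotz function. One changes its measure, as in the Gelfand--Levitan theory \cite{GL}. The other changes its argument, which is the $\xi$-function of \cite{GS}. The new point is that a single source performs either change, one energy at a time, and that the two changes together remove any radiation.

Section 2 collects the spectral theory that we need. Section 3 computes the action of squared solutions on the Weyl functions. Section 4 contains the main results and their proofs. Two examples are given in Section 5, and Section 6 discusses the scope of the results.

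\section{Preliminaries: the KdV Hierarchy and the Weyl Functions}

\subsection{The flows and the scattering data}

Potentials are real throughout. We write $\Sch$ for the Schwartz class and $H^\infty=\bigcap_nH^n(\R)$. Let $G_{-1}=2$, and define differential polynomials without constant terms by $\partial_xG_{j+1}=B_0G_j$, so that $G_j=\Lambda^ju$. For $\Omega(z)=\sum_{j=0}^n\Omega_jz^j$ put
\[
G=\sum_j\Omega_jG_j,\qquad A=-\frac12\sum_j\Omega_j\sum_{i=0}^jz^{j-i}G_{i-1}.
\]
The recursion gives
\begin{equation}\label{len}
-\partial_xG=2B_zA .
\end{equation}
Hence the unperturbed equation $u_\tau+\partial_xG=0$ is the compatibility condition of
\begin{equation}\label{lax}
-\psi_{xx}+u\psi=z\psi,\qquad \psi_\tau=A\psi_x-\tfrac12A_x\psi .
\end{equation}
Its flow $\Phi_\tau$ is a continuous map $\R\times H^\infty\to H^\infty$. For a single $G_j$ this follows from the conservation laws and the local well-posedness in $H^s$ for large $s$, proved in \cite{BS} for $j=1$ and in \cite[Theorem 1.1]{KP} for $j\ge2$. The general case is a composition of these commuting flows.

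Let $v\in\Sch$ and $z=k^2$ with $\im k\geq0$. The Jost solutions $f^\pm\sim e^{\pm ikx}$, $x\to\pm\infty$, satisfy $a^{-1}f^\mp=\overline{f^\pm}+\Rf^\pm f^\pm$ for real $k\ne0$. The eigenvalues are $-\kappa_j^2$, and the norming constants are $\gamma_j^\pm=\|f^\pm(\cdot,i\kappa_j)\|_{L^2}^{-2}$. We use two classical facts.

\medskip\noindent
{\bf (F1)} \cite{DT,Mar} The following conditions characterize the scattering data of potentials in $\Sch$.
\begin{itemize}
\item $\Rf^\pm$ are Schwartz functions, $\Rf^\pm(-k)=\overline{\Rf^\pm(k)}$, $|a|^{-2}+|\Rf^\pm|^2=1$ and $a\Rf^+=-\overline{a\Rf^-}$.
\item $a$ is holomorphic for $\im k>0$, $a(-\bar k)=\overline{a(k)}$, $a=1+O(1/k)$, and $ka$ is smooth up to the real axis. The zeros of $a$ are finitely many simple zeros $i\kappa_j$.
\item Either $a$ is bounded near $k=0$, or $ka$ has a nonzero limit there and $\Rf^\pm(0)=-1$.
\item $\gamma_j^\pm>0$ and $\gamma_j^+\gamma_j^-=-\dot a(i\kappa_j)^{-2}$, where the dot denotes $\partial_k$.
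\end{itemize}
The potential is recovered from the Marchenko equations, which are uniquely solvable. The flow $\Phi_\tau$ multiplies $\Rf^\pm$ by $e^{\mp2ik\Omega(k^2)\tau}$ and $\gamma_j^\pm$ by $e^{\pm2\kappa_j\Omega(-\kappa_j^2)\tau}$. If the data of $v_s$ depend smoothly on a parameter $s$, with fixed $\kappa_j$, then the Marchenko equations show that $\Phi_\tau v_s$ is a smooth $\Sch$-valued function of $(\tau,s)$.

\medskip\noindent
{\bf (F2)} \cite{ZF} Put $h=\log|a|^2\geq0$. The action variables are the $\kappa_j^2$ and, up to a factor, the values $h(k)$. One has
\begin{equation}\label{trace}
\|v\|_{L^2}^2=\frac{16}3\sum_j\kappa_j^3+\frac8\pi\int_0^\infty k^2h(k)\dd k .
\end{equation}
The higher trace formulas bound $\|v\|_{H^n}$ in terms of $\sum_j\kappa_j^{2l+3}$ and $\int_0^\infty k^{2l+2}h\dd k$, $0\le l\le n$.

\subsection{Weyl functions}

For $v\in H^\infty$ and nonreal $z$, let $\psi_\pm$ be the solutions that are square integrable at $\pm\infty$ and equal $1$ at $x=0$. The Weyl functions $m_\pm=\pm\psi_\pm'(0)$ are Herglotz functions of $z$. Together they determine $v$, by the Borg--Marchenko theorem. They converge when the potentials converge boundedly and locally uniformly. We regard them as functions of $k$, $\im k>0$, and put $M=m_++m_-$. A negative $z$ is an eigenvalue exactly when $m_+=-m_-$ there, the value $\infty$ being allowed.

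For $v\in\Sch$ put $e_\pm=f^\pm(0,k)$. Taking Wronskians gives, for real $k$,
\begin{equation}\label{dict}
|e_\pm|^2=\frac{k}{\im m_\pm},\qquad a=\frac{e_+e_-M}{2ik},\qquad
\Rf^\pm=-\frac{\overline{e_\pm}}{e_\pm}\,\frac{\overline{m_\pm}+m_\mp}{M},
\end{equation}
and therefore
\begin{equation}\label{h}
h=\log\frac{|m_++m_-|^2}{4\im m_+\im m_-}.
\end{equation}
For $v\in H^\infty$ we define $h$ almost everywhere by (\ref{h}).

Let $\mathcal A$ be the algebra of functions $g$ that are holomorphic for $\im k>0$, smooth on the closure of this half-plane in the Riemann sphere, and satisfy $g(-\bar k)=\overline{g(k)}$. Those with $g(\infty)=0$ are exactly the Fourier--Laplace transforms of real Schwartz functions on $[0,\infty)$. We call a pair $(m_+,m_-)$ \emph{regular} if the following hold.
\begin{itemize}
\item[(W1)] Each $m_\pm$ is the sum of $ik$, an element of $\mathcal A$ vanishing at $\infty$, and finitely many terms $r/(\nu-k^2)$ with $r>0$, $\nu<0$. The two functions have no common pole.
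\item[(W2)] $\im m_\pm(k)/k>0$ for all real $k$, including $k=0$.
\item[(W3)] $\overline{m_+}+m_-$ is a Schwartz function on $\R$.
\end{itemize}

\begin{lemma}\label{lem:reg}
Every $v\in\Sch$ has a translate whose Weyl functions form a regular pair. Conversely, every regular pair is the pair of Weyl functions of a unique $v\in\Sch$.
\end{lemma}

\begin{proof}
Translate so that neither $f^\pm(\cdot,0)$ nor any eigenfunction vanishes at $x=0$. The Marchenko representation of $f^\pm$ shows that $e_\pm\in\mathcal A$ with $e_\pm(\infty)=1$, and that $e_\pm(m_\pm-ik)\in\mathcal A$ vanishes at $\infty$. The functions $e_\pm$ have no real zeros, and their zeros in the half-plane are the half-line Dirichlet eigenvalues. This gives (W1). Conditions (W2) and (W3) follow from (\ref{dict}).

Now let a regular pair be given. By the maximum principle in the first quadrant, $m_\pm$ are Herglotz functions of $z$. By (W2), $M$ has no real zeros except possibly a simple one at $k=0$. So $M$ has finitely many other zeros, of the form $i\kappa_j$, and $M_z=\mathrm dM/\mathrm dz>0$ at each of them.

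The function $k/\im m_\pm$ is even, positive and smooth on $\R\cup\{\infty\}$. Let $e_\pm\in\mathcal A$, $e_\pm(\infty)=1$, be the outer function with this squared modulus, multiplied by the Blaschke product over the poles of $m_\pm$. Define $a$ and $\Rf^\pm$ by (\ref{dict}), and put $\gamma_j^\pm=(e_\pm^2M_z)^{-1}$ at $k=i\kappa_j$.

We check (F1). The zeros of $a$ are the $i\kappa_j$, and $\dot a=-ie_+e_-M_z$ there. The functions $\Rf^\pm$ are Schwartz by (W3). The relation $a\Rf^+=-\overline{a\Rf^-}$ is immediate, and unitarity follows from
\[
|M|^2-|\overline{m_+}+m_-|^2=4\im m_+\im m_- .
\]
The two alternatives at $k=0$ are $M(0)=0$ and $M(0)\neq0$. Thus the data belong to some $v\in\Sch$, with Jost solutions $f^\pm$.

It remains to identify the Weyl functions of $v$. Substitution shows that both $(g_+,g_-)=(e_+,e_-)$ and $(g_+,g_-)=(m_+e_+,-m_-e_-)$ satisfy
\[
a^{-1}g_-=\overline{g_+}+\Rf^+g_+\ \text{ on }\R,\qquad
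g_-=i\dot a\gamma_j^+g_+\ \text{ at }i\kappa_j .
\]
The same relations hold for $(f^+,f^-)$ and $(f^+_x,f^-_x)$ at $x=0$. A solution with $g_\pm\in\mathcal A$ and $g_+(\infty)=0$ is zero, because its Fourier transform solves the homogeneous Marchenko equation at $x=0$. Applied to the difference of the first pairs, this gives $f^\pm(0,k)=e_\pm$. Applied then to the difference of the second pairs, it gives $\pm f^\pm_x(0,k)=m_\pm e_\pm$.
\end{proof}

The next lemma ensures that nothing escapes to spatial infinity in our limits.

\begin{lemma}\label{lem:conv}
Let $v_j\in\Sch$ all have the eigenvalues $-\kappa_1^2,\dots,-\kappa_N^2$ and no others. Let $h_j\le h_*$, where $h_*$ belongs to a fixed Schwartz potential. Suppose that the Weyl functions of $v_j$ converge pointwise to $m_\pm$, that $m_\pm$ are finite and $m_++m_-=0$ at each $i\kappa_l$, and that $h_j$ converges almost everywhere to the function $h$ given by (\ref{h}). Then $v_j$ converges in $H^\infty$. The limit $v$ has Weyl functions $m_\pm$ and satisfies (\ref{trace}).
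\end{lemma}

\begin{proof}
By (F2) the sequence is bounded in every $H^n$. Every weak limit point has Weyl functions $m_\pm$, so there is only one, $v$, and the $-\kappa_l^2$ are eigenvalues of $v$. By dominated convergence, $\|v_j\|_{L^2}^2$ tends to the right-hand side of (\ref{trace}). It suffices to show that $\|v\|^2_{L^2}$ is at least this number. Indeed, the convergence is then strong in $L^2$, and in $H^\infty$ by interpolation.

We use the semicontinuity argument of \cite{DK}. Take $v^{(n)}\in C_c^\infty$ tending to $v$ in $H^1$. Each $-\kappa_l^2$ is a limit of eigenvalues of $v^{(n)}$. Let $\varpi\in C_c^\infty(0,\infty)$ with $0\le\varpi\le k^2$. The Herglotz functions $\log M^{(n)}$ have imaginary parts in $(0,\pi)$ and converge to $\log M$. Hence $\int\varpi\log|M^{(n)}|\to\int\varpi\log|M|$. The spectral measures of $m^{(n)}_\pm$ converge vaguely, so the upper semicontinuity of entropy \cite[Section 5]{KS} gives
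\[
\limsup_n\int\varpi\log\im m^{(n)}_\pm\dd k\le\int\varpi\log\im m_\pm\dd k .
\]
Thus $\int\varpi h\le\liminf\int k^2h^{(n)}$. Now apply (\ref{trace}) to $v^{(n)}$ and let $\varpi$ increase to $k^2$.
\end{proof}

\section{Squared Solutions and Variations of the Weyl Functions}

For a smooth function $P(x)$ and a solution $\psi$ of $-\psi''+v\psi=z\psi$ put
\[
Q_P(\psi)=P\psi_x^2-P_x\psi\psi_x+\big(\tfrac12P_{xx}+(z-v)P\big)\psi^2 .
\]
Differentiation gives
\begin{equation}\label{Q}
\partial_xQ_P(\psi)=-2(B_zP)\psi^2 .
\end{equation}
For two potentials $v,\tilde v$, Green's formula gives $\tilde m_+-m_+=-\int_0^\infty(\tilde v-v)\tilde\psi_+\psi_+\dd x$, and similarly on the left. Hence
\begin{equation}\label{dm}
\delta m_+=-\int_0^\infty\delta v\,\psi_+^2\dd x,\qquad
\delta m_-=-\int_{-\infty}^0\delta v\,\psi_-^2\dd x .
\end{equation}
Suppose that $\delta v=2B_zP$, and that the decay of $\psi_\pm^2$ dominates the growth of $P$ and its derivatives. By (\ref{Q}), both $y=m_+$ and $y=-m_-$ then vary according to
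\begin{equation}\label{ric}
\delta y=-\Big[Py^2-P_xy+\tfrac12P_{xx}+(z-v)P\Big]_{x=0}.
\end{equation}
A source has this form: if $B_\lambda w=0$ and $z\neq\lambda$, then
\begin{equation}\label{src}
w_x=2B_zP\qquad\text{with}\qquad P=\frac{w}{2(\lambda-z)} .
\end{equation}

Given $v\in H^\infty$, let $\theta(x,\tau,z)$ and $\phi(x,\tau,z)$ be the solutions of (\ref{lax}) for $u=\Phi_\tau v$ with $\theta=\phi_x=1$ and $\theta_x=\phi=0$ at $x=\tau=0$.

\begin{lemma}\label{lem:var}
Let the scattering data of $v_s\in\Sch$ depend smoothly on $s$, with fixed eigenvalues. Suppose that for some value of $s$
\begin{equation}\label{loew}
\partial_sm_\pm=\int_0^\infty\frac{\beta(q)m_\pm\pm\alpha(q)}{q^2-z}\dd q
\end{equation}
with real $\alpha,\beta\in C_c^\infty(0,\infty)$. Then, for this $s$ and all $\tau$,
\begin{equation}\label{X}
\partial_s\Phi_\tau v_s=\partial_x\int_0^\infty w_q\dd q,\qquad
w_q=2\phi\big(\beta(q)\theta-\alpha(q)\phi\big)\Big|_{z=q^2}.
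\end{equation}
\end{lemma}

\begin{proof}
Let $X$ be the right-hand side of (\ref{X}). We can write $w_q=\re\big(c_1(f^+)^2\big)+c_2|f^+|^2$, where $c_1,c_2$ are smooth in $(q,\tau)$ and compactly supported in $q>0$. As $x\to+\infty$, the function $e^{-iqx}f^+-1$ and its derivatives decay rapidly. The term $\int c_1e^{2iqx}\dd q$ is Schwartz, and the constant $\int c_2\dd q$ is removed by $\partial_x$. The same argument applies at $-\infty$. So $Y=\partial_s\Phi_\tau v_s-X$ is a smooth $\Sch$-valued function of $\tau$.

\emph{Step 1: $Y=0$ at $\tau=0$.} At $x=\tau=0$ we have $w_q=0$, $\partial_xw_q=2\beta$ and $\partial_x^2w_q=-4\alpha$. By (\ref{ric}) and (\ref{src}), the variation $\delta v=X$ produces exactly the right-hand side of (\ref{loew}). So (\ref{dm}) gives $\int_0^\infty Y(f^+)^2\dd x=0$ for $\im k>0$. Squaring the Marchenko representation gives $(f^+)^2=e^{2ikx}+\int_x^\infty K(x,x')e^{2ikx'}\dd x'$, with $K$ bounded and continuous for $0\le x\le x'$. Therefore $Y(x')+\int_0^{x'}K(x,x')Y(x)\dd x=0$. This Volterra equation forces $Y=0$ on $[0,\infty)$. The other half-line is treated in the same way.

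\emph{Step 2: $Y$ solves the linearized equation} $Y_\tau+\partial_x(G'Y)=0$. This is clear for $\partial_s\Phi_\tau v_s$. Let $F$ be a product of two solutions of (\ref{lax}), so that $B_zF=0$ and $F_\tau=AF_x-A_xF$. Linearizing (\ref{len}) in a direction $Z\in C_c^\infty$ gives
\[
-\partial_x(G'Z)=2B_z(A'Z)+2ZA_x+Z_xA .
\]
Multiply by $F$ and integrate. The operator $B_z$ is skew-symmetric, and $G'$ is symmetric because $G$ is a gradient. We obtain $G'F_x=A_xF-AF_x=-F_\tau$. Hence $F_x$ solves the linearized equation, and so does $X$.

\emph{Step 3: uniqueness.} For $n=\deg\Omega\ge1$ the linearized equation reads
\[
Y_\tau=c\,\partial_x^{2n+1}Y+\sum_{j\le 2n-1}p_j\partial_x^jY,\qquad c\ne0 .
\]
Each $p_j$ is a Schwartz function, plus a constant when $j$ is odd. Following Kato \cite{Kato}, take $\rho=2\pm\arctan x$. For the appropriate sign, integration by parts gives
\[
\frac{\mathrm d}{\mathrm d\tau}\int\rho Y^2\dd x\le-c'\int\frac{(\partial_x^nY)^2}{1+x^2}\dd x+C\sum_{l<n}\int\frac{(\partial_x^lY)^2}{1+x^2}\dd x\le C'\int\rho Y^2\dd x
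\]
on bounded time intervals, with $c'>0$. The last inequality follows by interpolation. Hence $Y=0$ for $\tau>0$, and the opposite sign of $\arctan x$ handles $\tau<0$. For constant $\Omega$ the equation is a translation.
\end{proof}

\section{The KdV Hierarchy with a Moving Source}

\subsection{General moving sources}

A \emph{solution with a moving source} on $[0,T]$ consists of real functions $u,w\in C^\infty(\R\times[0,T])$ and $\lambda(t)$ that satisfy (\ref{main}), with $u\in C([0,T];H^\infty)$. We require $\lambda$ to be smooth outside a finite set of instants, and $w$ to vanish to infinite order at those instants.

\begin{theorem}\label{thm}
Let $\Omega$ be a real polynomial, $T>0$ and $u_0,u_1\in\Sch$. There is a solution with a moving source on $[0,T]$ such that $u(0)=u_0$ and $u(T)=u_1$. At each instant $w$ is a product of two real solutions of $-\psi_{xx}+u\psi=\lambda(t)\psi$. Moreover, $w$ vanishes to infinite order at $t=0$ and $t=T$, and
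\[
\|u(t)\|_{L^2}\le\max\big(\|u_0\|_{L^2},\|u_1\|_{L^2}\big),\qquad 0\le t\le T .
\]
\end{theorem}

The theorem is proved in Section 4.3. Since its solutions can be glued smoothly, it has the following consequence.

\begin{corollary}
Any functional on $\Sch$, continuous or not, that is conserved by all solutions with a moving source is constant. For every sequence $(u_j)_{j\in\mathbb Z}$ in $\Sch$ there is a solution, defined for all real $t$, with $u(j)=u_j$ for all $j$.
\end{corollary}

\subsection{Restricted sources -- conserved actions}

We first show which features of Theorem~\ref{thm} cannot be avoided. Part (a) rests on the Riccati evolution of the Weyl functions, which is well known for the unperturbed hierarchy (see, e.g., \cite{LY}). It is an analogue on the line of the spectral conservation laws in \cite{GT}.

\begin{proposition}\label{prop:cons}
Consider a solution with a moving source such that $u(0),u(T)\in\Sch$. Let $\Sigma$ be the closure of the range of $\lambda$.
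\begin{itemize}
\item[(a)] The potentials $u(0)$ and $u(T)$ have the same eigenvalues outside $\Sigma$, and the same $|\Rf^\pm(k)|$ for $k^2\notin\Sigma$.
\item[(b)] If $u\in C^1([0,T];\Sch)$, then $|\Rf^\pm(k)|$ is independent of $t$ for all $k$.
\end{itemize}
\end{proposition}

\begin{proof}
By (\ref{len}) and (\ref{src}), $u_t=2B_zP$ with $P=A+w/(2(\lambda-z))$.

(a) Take a compact time interval on which $\lambda$ is smooth. The constraint is a linear ordinary differential equation with bounded coefficients. So $w$, $w_x$ and $w_{xx}$ are $O(e^{C|x|})$, uniformly on this interval. For large negative $z$ the decay of $\psi_\pm^2$ dominates this growth, and $m_+$ and $-m_-$ obey the Riccati equation (\ref{ric}) in $t$. By analytic continuation they obey it for all nonreal $z$. Since they are continuous in $t$, the equation can be integrated over all of $[0,T]$.

The coefficients of (\ref{ric}) are bounded in $t$, holomorphic in $z\notin\Sigma$, and real for real $z$. Thus $m_+$ and $-m_-$ at time $T$ arise from their initial values by one and the same M\"obius map. This map is holomorphic in $z\notin\Sigma$ and real for real $z$. It therefore preserves both the expression (\ref{h}) and the condition $m_+=-m_-$.

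(b) Now $w_x\in\Sch$, so $P$ has limits $P_\pm$ as $x\to\pm\infty$. Let $k\neq0$ be real with $k^2\neq\lambda(t)$. We have $a_t=-(2ik)^{-1}\int u_tf^+f^-\dd x$. The polarized form of (\ref{Q}) reduces the integral to boundary terms. Since $f^+_xf^-_x+k^2f^+f^-\to2k^2a$ at both ends, we get $a_t=-ik(P_+-P_-)a$. As $P_\pm$ are real, $\partial_t|a|^2=0$. By continuity in $k$ this also holds at $k^2=\lambda(t)$.
\end{proof}

For constant $\lambda$, and in particular for KdV6, all the continuous actions and all the eigenvalues other than $\lambda$ are thus conserved. This is so however the coefficients of the source depend on the scattering data. On the other hand, suppose that $u_1=0$ and that the reflection coefficient of $u_0$ does not have compact support. Then $\lambda(t)$ in Theorem~\ref{thm} must be unbounded, and $H^\infty$ cannot be replaced by $\Sch$ with smooth dependence on $t$.

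\subsection{Unrestricted sources -- exact controllability}

It is convenient to factor out the unperturbed flow. An \emph{arc} is a continuous map $r\mapsto v_r$ from $[0,1]$ to $H^\infty$ with the following properties.
\begin{itemize}
\item The function $U(x,\tau,r)=(\Phi_\tau v_r)(x)$ is smooth on $\R^2\times[0,1]$.
\item $U_r=W_x$, where $W$ is smooth and vanishes to infinite order at $r=0$ and $r=1$.
\item For $0<r<1$, $W$ is a product of two real solutions of $-\psi_{xx}+U\psi=\lambda(r)\psi$, where $\lambda(r)$ is smooth on $(0,1)$.
\end{itemize}
Arcs can be reversed and translated in $x$. We shall join any $v\in\Sch$ to $0$ by finitely many arcs. The first two of them remove the radiation.

\begin{proposition}\label{prop:sweep}
Let $v\in\Sch$ have a regular pair of Weyl functions.
\begin{itemize}
\item[(i)] An arc joins $v$ to a potential in $\Sch$ whose pair is regular and satisfies $\im m_+=\im m_-$ on $\R$.
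\item[(ii)] If $\im m_+=\im m_-$ on $\R$, an arc joins $v$ to a multisoliton potential (possibly $0$).
\end{itemize}
Along both arcs the $L^2$ norm does not exceed $\|v\|_{L^2}$.
\end{proposition}

\begin{proof}
Fix a smooth nondecreasing function $\chi_0$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $0\le s<\infty$ and $0<\eps\le1$ put
\[
\chi(q)=\chi_{s,\eps}(q)=\chi_0\Big(\frac{|q|-s}{\eps}\Big).
\]
For $\eps=0$ let $\chi$ be the indicator function of $|q|>s$, and for $s=\infty$ let $\chi=0$. For $q>0$ and $\eps>0$ we have $\partial_s\chi=-\delta_\eps(q-s)$, where $\delta_\eps$ is a smooth probability density supported in $[0,\eps]$.

For a real odd function $g$ define
\[
\mathcal Cg(k)=\frac2\pi\int_0^\infty\frac{q\,g(q)}{q^2-k^2}\dd q .
\]
Its boundary values have imaginary part $g$ almost everywhere. If $g\in\Sch$, then $\mathcal Cg\in\mathcal A$ and $\mathcal Cg=O(k^{-2})$.

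\emph{Step 1: the deformation in case (i).} By (W3), $\eta=\frac12\im(m_+-m_-)$ is an odd Schwartz function. Put
\begin{equation}\label{sw1}
m_\pm^{s,\eps}=m_\pm\mp\mathcal C(\chi\eta).
\end{equation}
The poles and the sum $M$ are unchanged, and on $\R$
\[
\im m^{s,\eps}_\pm=(1-\chi)\im m_\pm+\tfrac12\chi\im M,\qquad
\overline{m^{s,\eps}_+}+m^{s,\eps}_-=\overline{m_+}+m_-+2i\chi\eta .
\]
Hence the pair is regular for $\eps>0$. It is also regular for $s=\eps=0$, where $\chi\eta=\eta$, and there its two imaginary parts agree. Formula (\ref{h}) gives
\[
h^{s,\eps}=\log\frac{|M|^2}{(\im M)^2-4(1-\chi)^2\eta^2}\le h .
\]
For $\eps>0$ and $0<s<\infty$, differentiation of (\ref{sw1}) gives
\begin{equation}\label{ds}
\partial_sm^{s,\eps}_\pm=\int_0^\infty\delta_\eps(q-s)\,\frac{\beta(q)m^{s,\eps}_\pm\pm\alpha^{s,\eps}(q)}{q^2-z}\dd q ,
\end{equation}
with $\beta=0$ and $\alpha^{s,\eps}(q)=\frac2\pi q\eta(q)$.

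\emph{Step 2: the deformation in case (ii).} Now $D=m_+-m_-$ is real on $\R$. By (W1) and reflection, it equals the sum of its polar parts:
\[
D=\sum_j\frac{d_j}{\nu_j-k^2}.
\]
The polar parts of $M$ are $|d_j|/(\nu_j-k^2)$. Put $\xi(k)=\arg M(k)-\pi/2$ for $k>0$, and extend $\xi$ as an odd function. Then $|\xi|<\pi/2$ for $k\ne0$. The function $\xi$ is smooth on $[0,\infty)$, because $M$ or $M/k$ is smooth and nonzero at $k=0$. It decays rapidly with all its derivatives, because $\re M\in\Sch$ by (W3).

Let $\ell=\mathcal C(\chi\xi)$, let $\ell_j\in\R$ be its value at $k^2=\nu_j$, and put
\begin{equation}\label{sw2}
M^{s,\eps}=Me^{-\ell},\qquad D^{s,\eps}=\sum_j\frac{d_je^{-\ell_j}}{\nu_j-k^2},\qquad
m_\pm^{s,\eps}=\frac{M^{s,\eps}\pm D^{s,\eps}}2 .
\end{equation}
Each $m_\pm^{s,\eps}$ has the same poles as $m_\pm$, with residues multiplied by $e^{-\ell_j}>0$. The zeros of $M$ in $\im k>0$ are unchanged. For $\eps>0$ we have $\chi\xi\in\Sch$, so (W1) holds. For $k>0$,
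\begin{align*}
2\im m_\pm^{s,\eps}&=|M|e^{-\re\ell}\cos\big((1-\chi)\xi\big)\ge e^{-\re\ell}\im M,\\
\overline{m^{s,\eps}_+}+m^{s,\eps}_-&=-|M|e^{-\re\ell}\sin\big((1-\chi)\xi\big).
\end{align*}
These give (W2) and (W3) for $\eps>0$. Moreover
\[
h^{s,\eps}=-2\log\cos\big((1-\chi)\xi\big)\le h .
\]
To differentiate (\ref{sw2}) in $s$, we use
\[
\frac{1}{(\nu_j-k^2)(q^2-\nu_j)}=\frac1{q^2-k^2}\Big(\frac1{\nu_j-k^2}-\frac1{\nu_j-q^2}\Big).
\]
The result is again (\ref{ds}), now with
\[
\beta(q)=\frac2\pi q\,\xi(q),\qquad\alpha^{s,\eps}(q)=-\frac12\beta(q)D^{s,\eps}(q).
\]
In both cases $\beta(s)$ and $\alpha(s):=\alpha^{s,0}(s)$ are smooth on $[0,\infty)$ and decay rapidly with all their derivatives.

\emph{Step 3: passage to a single source.} For $\eps>0$, Lemma~\ref{lem:reg} gives potentials $v^{s,\eps}\in\Sch$, all with the eigenvalues of $v$. The formulas in its proof show that their scattering data are smooth in $s\in(0,\infty)$.

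If $(s_j,\eps_j)\to(s,\eps)$ with $\eps_j>0$, then $\chi_{s_j,\eps_j}\to\chi_{s,\eps}$ almost everywhere, and Lemma~\ref{lem:conv} applies. Hence $v^{s,\eps}$ extends to a continuous map $[0,\infty]\times[0,1]\to H^\infty$. We have $v^{\infty,0}=v$, and $\|v^{s,0}\|_{L^2}\le\|v\|_{L^2}$ by (\ref{trace}).

Put $U^\eps(x,\tau,s)=(\Phi_\tau v^{s,\eps})(x)$ and $U=U^0$. Let $K$ be a rectangle centred at the origin of the $(x,\tau)$-plane. The continuity of $\Phi$ and the equation show that $U^\eps$ is continuous in $(s,\eps)$ with values in $C^\infty(K)$. The corresponding functions $\theta,\phi$ are then continuous in $(s,\eps,z)$ with values in $C^\infty(K)$.

Apply Lemma~\ref{lem:var} to (\ref{ds}), integrate in $s$, and let $\eps\to0$. For $0\le s_1<s_2<\infty$ this gives
\begin{equation}\label{int}
U\big|_{s_1}^{s_2}=\int_{s_1}^{s_2}\widetilde W_x\dd s,\qquad
\widetilde W=2\phi\big(\beta(s)\theta-\alpha(s)\phi\big).
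\end{equation}
Here $\theta,\phi$ belong to the potential $v^{s,0}$ and are evaluated at $z=s^2$. So $\widetilde W$ is a single source at the energy $s^2$.

\emph{Step 4: smoothness up to the ends.} We first bound solutions $\psi$ of (\ref{lax}) on $K$ for large $s$. Let $E=\psi_x^2+s^2\psi^2$. Then $|E_x|\le s^{-1}\|U\|_{L^\infty(K)}E$.

For the $\tau$-direction we may assume that $\Omega$ has degree $n$ with $\Omega_n\ne0$, since for $\Omega=0$ there is nothing to prove. Write (\ref{lax}) as $\Psi_\tau=V\Psi$ for $\Psi=(\psi,\psi_x)^{\mathsf T}$. The matrix $V$ is traceless, and $Q_A(\psi)=-\det(\Psi,V\Psi)$. Since $V^2$ is scalar, $\partial_\tau Q_A(\psi)=-\det(\Psi,V_\tau\Psi)$. The function $A+\Omega_nz^n$ and all $(x,\tau)$-derivatives of $A$ are $O(z^{n-1})$. Therefore
\[
Q_A(\psi)=-\Omega_ns^{2n}E\,\big(1+O(s^{-2})\big),\qquad \partial_\tau Q_A(\psi)=O(s^{2n-2})E .
\]
By Gronwall's inequality, $E$ is bounded on $K$ by a fixed multiple of its value at the origin. Hence the fundamental matrix $\Theta$ formed by $\theta,\phi$, which has determinant $1$, grows at most polynomially in $s$ in $C^\infty(K)$, and so does its inverse.

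We claim that for every $j$ the map $s\mapsto U\in C^\infty(K)$ is of class $C^j$ on $[0,\infty)$, with bounded derivatives up to order $j$. For $j=0$ this was shown in Step 3. Assume it for some $j$. Variation of constants shows that $\Theta$ is of class $C^j$ in $s$, with polynomially bounded derivatives. Then $\widetilde W$ is of class $C^j$, and its derivatives up to order $j$ decay rapidly, because those of $\alpha$ and $\beta$ do. By (\ref{int}) the claim holds for $j+1$.

Thus $U$ and $\widetilde W$ are smooth for $s\ge0$, and $\widetilde W$ decays rapidly with all its derivatives as $s\to\infty$. Put $s(r)=e^{-1/r}/(1-r)$ and $W=s'(r)\widetilde W$. Then $W$ vanishes to infinite order at $r=0$ and $r=1$. So $r\mapsto v^{s(r),0}$ is an arc from $v^{0,0}$ to $v$, with $\lambda=s(r)^2$.

\emph{Step 5: the end points.} In case (i), $v^{0,0}$ has the required form by Step 1 and Lemma~\ref{lem:reg}. In case (ii), $h^{0,0}=0$. So $v_*=v^{0,0}\in H^\infty$ has exactly the eigenvalues $-\kappa_j^2$ of $v$, and $\|v_*\|_{L^2}^2=\frac{16}3\sum\kappa_j^3$.

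We apply the commutation argument of \cite{BL}. Let $\psi>0$ be the ground state of $v_*$, with eigenvalue $-\kappa^2$, and let $y=\psi'/\psi$. Then $y\to\mp\kappa$ as $x\to\pm\infty$. The Darboux transform $\tilde v=v_*-2y'$ lies in $H^\infty$ and has the remaining eigenvalues. Also
\[
\|v_*\|_{L^2}^2-\|\tilde v\|_{L^2}^2=4\int y'(y^2-\kappa^2)\dd x=\frac{16}3\kappa^3 .
\]
After all the eigenvalues have been removed, the potential is $0$. Hence $v_*$ arises from $0$ by Darboux transformations that add eigenvalues, so it is a multisoliton \cite{DT}.
\end{proof}

\begin{proposition}\label{prop:sol}
For $N\ge1$, an arc joins any $N$-soliton potential to an $(N-1)$-soliton potential. The $L^2$ norm does not increase along it.
\end{proposition}

\begin{proof}
Let $0<\kappa_1<\dots<\kappa_N$. By Crum's formula \cite{MS}, the $N$-soliton solution is $U=-2\partial_x^2\log\Delta$, where
\[
\Delta=\Wr(g_1,\dots,g_N),\quad g_j=e^{\vartheta_j}-(-1)^je^{-\vartheta_j},\quad
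\vartheta_j=\kappa_j\big(x-\Omega(-\kappa_j^2)\tau\big)+\sigma_j ,
\]
with real constants $\sigma_j$. We let $\kappa=\kappa_1$ decrease to $0$ and keep the other parameters fixed. The expansion
\[
\Delta=\sum_{\epsilon\in\{\pm1\}^N}e^{\sum_j\epsilon_j\vartheta_j}\prod_{i<j}(\kappa_j-\epsilon_i\epsilon_j\kappa_i)
\]
shows that $\Delta$ is smooth and positive down to $\kappa=0$. At $\kappa=0$ it is a multiple of $\Wr(g_2',\dots,g_N')$, which gives an $(N-1)$-soliton. By (F2) the potentials are bounded in every $H^n$, and their squared $L^2$ norm $\frac{16}3\sum\kappa_j^3$ is continuous in $\kappa$. So the path is continuous in $H^\infty$.

We have $U_\kappa=\widetilde W_x$ with $\widetilde W=-2\partial_x\partial_\kappa\log\Delta$. To factor $\widetilde W$, work on an interval where $\hat\Delta=\Wr(g_2,\dots,g_N)$ does not vanish. The function $g=\Delta/\hat\Delta$ solves $g''=(\hat u+\kappa^2)g$, where $\hat u=-2\partial_x^2\log\hat\Delta$ does not depend on $\kappa$. With $y=g'/g$ we get
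\[
\widetilde W=-2y_\kappa,\qquad y_\kappa'+2yy_\kappa=2\kappa,\qquad
\partial_x^2-U-\kappa^2=(\partial_x-y)(\partial_x+y).
\]
The operator $\partial_x+y$ sends $1/g$ to $0$ and $-2gy_\kappa$ to $-4\kappa g$, while $\partial_x-y$ annihilates $g$. Thus $\widetilde W=g^{-1}\cdot(-2gy_\kappa)$ is a product of two solutions at the energy $-\kappa^2$. By analyticity in $x$ this holds on the whole line. Finally, take for $\kappa$ a smooth decreasing function of $r$ whose derivative vanishes to infinite order at both ends.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
By Lemma~\ref{lem:reg} and Propositions~\ref{prop:sweep} and \ref{prop:sol}, any $v\in\Sch$ is joined to $0$ by finitely many arcs, along which the $L^2$ norm is at most $\|v\|_{L^2}$. Follow such a chain from $u_0$ to $0$, and then a reversed chain from $0$ to $\Phi_{-T}u_1$. Parametrize the whole path $v_r$ by $r\in[0,1]$. The functions $U$ and $W$ are smooth across the junctions, because $W$ vanishes there to infinite order. Put
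\[
u(x,t)=U(x,t,t/T),\qquad w(x,t)=T^{-1}W(x,t,t/T),
\]
and let the spectral parameter at time $t$ be $\lambda(t/T)$. Then
\[
u_t=U_\tau+T^{-1}U_r=-\partial_xG+w_x .
\]
Also $u(0)=u_0$ and $u(T)=\Phi_T\Phi_{-T}u_1=u_1$. The remaining assertions follow from the definition of an arc, the continuity of $\Phi$, and the conservation of the $L^2$ norm by $\Phi$.
\end{proof}

\section{Examples of Controlled Solutions}

\begin{example}
Take the KdV equation and $N=1$ in Proposition~\ref{prop:sol}. For any smooth $\kappa(t)\ge0$, put $\vartheta=\kappa x-4\kappa^3t+\sigma$ and
\[
u=-2\kappa^2\sech^2\vartheta,\qquad
w=-2\kappa_t\big[\tanh\vartheta+\kappa(x-12\kappa^2t)\sech^2\vartheta\big].
\]
These solve (\ref{main}) with $\lambda=-\kappa(t)^2$. Solitons with a moving eigenvalue were considered in \cite{GGI}. The formula shows that the eigenvalue can reach the edge of the continuous spectrum without any singularity: the soliton flattens and tends to zero in $H^\infty$.
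\end{example}

\begin{example}
Let $v\in\Sch$ be even and have no eigenvalues. Then $m_+=m_-=m$ and $D=0$, so only the second sweep is needed, and it ends at the zero potential. With $\xi=\arg m-\pi/2$, the intermediate potentials $v^s=v^{s,0}$ have the Weyl functions
\[
m^s(k)=ik\exp\Big(\frac2\pi\int_0^s\frac{q\,\xi(q)}{q^2-k^2}\dd q\Big),
\]
and the source is $\widetilde W=\frac4\pi s\,\xi(s)\,\theta\phi$. From (\ref{trace}) and (\ref{int}),
\[
\|v^s\|_{L^2}^2=\frac{16}\pi\int_0^sk^2\log\frac1{\cos\xi(k)}\dd k,\qquad
v^s(0)=\frac4\pi\int_0^sq\,\xi(q)\dd q .
\]
Thus $v^s$ keeps the actions of $v$ at wavenumbers below $s$ and is reflectionless above $s$. For $s=\infty$ the second identity is the trace formula of \cite{GS}.
\end{example}

\section{Discussion and Conclusions}

The non-integrability found in \cite{GGI} is governed by the set of energies that the source visits. Outside the closure of this set the action variables are conserved, whatever the coefficients of the source may be. If the source is free to move along the whole real axis, all Schwartz potentials lie in a single orbit and no integral of motion remains.

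While $\lambda(t)$ lies in the continuous spectrum, the source is not required to decay in $x$, just as for the positive-energy sources in \cite{GGI}. The solution $u$ itself stays in $H^\infty$, and Proposition~\ref{prop:cons}(b) shows why it cannot in general be a smooth curve in $\Sch$.

The first sweep uses a source proportional to a square $\phi^2$. The second sweep and the removal of solitons use products of two independent solutions. We have not determined whether squares alone suffice. The periodic problem and the hierarchies of Zakharov--Shabat type are also not covered here.

\end{document}
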